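% Claude. Autonomous unpublished manuscript
\magnification\magstep1
\def\qed{\hfill\vrule height5pt width5pt depth0pt\par\medbreak}
\def\sect#1{\bigbreak\centerline{#1}\nobreak\medskip}

\centerline{\bf An Elementary Computation of the Degree Complexity}
\centerline{\bf of Matrix Inversion}
\bigskip

\noindent Abstract. Let $K$ be the birational map which inverts each entry of a $q\times q$ matrix and then inverts the resulting matrix. Bedford and Truong found the exponential growth rate of $\deg(K^n)$. We give a short, self-contained proof of their theorem which uses no blowups. The upper and lower bounds both come from one three-term recurrence, satisfied by the degrees of rational functions that are invariant under rescaling of rows and columns.

\sect{\S0. Introduction}

Fix $q\ge3$, and write ${\cal M}_q$ for the complex $q\times q$ matrices. A generic $x\in{\cal M}_q$ can be inverted as a matrix, $I(x)=x^{-1}$, or entry by entry, $J(x)=(1/x_{i,j})$. Both operations are involutions, and $K=I\circ J$ acts birationally on ${\bf P}({\cal M}_q)$. Let $\deg(K^n)$ be the least degree of homogeneous polynomials representing the $n$th iterate. The degree complexity of $K$ is
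$$\delta(K)=\lim_{n\to\infty}\bigl(\deg(K^n)\bigr)^{1/n}.$$
We give a new proof of the following result of Bedford and Truong [BT].

\proclaim Theorem. For $q\ge3$, $\delta(K)$ equals the largest modulus $\rho$ of a root of $\lambda^2-(q^2-4q+2)\lambda+1$.

For $q\ge4$ the roots are positive, and $\rho$ is the larger one. For $q=3$ they are non-real, and $\rho=1$.

The map $K$ arises as a symmetry of spin models in statistical mechanics. Bellon and Viallet [BV] showed that its restriction to circulant matrices has degree complexity $\rho$ (see also [BK]). Angl\`es d'Auriac, Maillard and Viallet [AMV] conjectured the same value for general and for symmetric matrices, and these cases were settled in [BT] and [T], respectively. The proof in [BT] takes its lower bound from the circulant case. For the upper bound it performs three families of blowups and finds the spectrum of the induced map on a Picard group of rank $2q^2+2$. It is remarked in [T] that the lower bound can also be obtained on this blowup space, by following the orbits of the exceptional hypersurfaces.

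We work instead with one rational function $f$ at a time, and we require $f$ to be invariant under rescaling of rows and columns. The degree $d(f)$ then satisfies
$$d(f\circ I)+d(f\circ J)=(q-2)\,d(f)+c(f),\eqno(0.1)$$
where the integer $c(f)$ is unchanged by both involutions. This determines the degree of every $f\circ K^n$, and the Theorem follows quickly. The only tools are unique factorization and the block formula for the inverse of a matrix.

Several ideas come from earlier work. Following degrees and multiplicities through the two involutions alternately is the method used for circulant matrices in [BV, \S4.4], where the characteristic roots of our recurrence already occur. For related general methods see [H] and [ASW]. Korepanov [Ko] used the scaling symmetry, and the normal form with ones in the first row and column, in solving the cases $q\le4$. A special case of the symmetry is formula (4.4) of [BT], and our number $m(f)$ plays the role of the multiplicity along the rank one matrices in that paper. The passage from invariant functions back to $K$ is an elementary instance of the product formula of [DN]. What we add is the identity (0.1). None of the cited results is used in the proofs.

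In \S1 we attach three integers to an invariant function. In \S2 and \S3 we see how they change under $J$ and $I$. In \S4 we deduce (0.1) and the Theorem.

\sect{\S1. Basic properties of invariant functions}

Transposition is a linear involution commuting with $I$ and $J$, so $\deg(K^n)$ is unaffected if we compose $I$ with it. {\it From now on $I(x)$ denotes the transpose of $x^{-1}$, and $K=I\circ J$.} We regard these as birational maps of the affine space ${\cal M}_q$. For invertible diagonal matrices $A$ and $B$ we have $I(AxB)=A^{-1}I(x)B^{-1}$ and $J(AxB)=A^{-1}J(x)B^{-1}$, and therefore
$$K(AxB)=A\,K(x)\,B.\eqno(1.1)$$

Call a nonzero rational function $f$ on ${\cal M}_q$ {\it invariant\/} if $f(AxB)=f(x)$ for all such $A$ and $B$. In this case $f\circ I$ and $f\circ J$ are invariant too. Write $f=P/Q$ in lowest terms. Since $f$ is homogeneous of degree zero, $P$ and $Q$ are homogeneous of the same degree.

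Let $U$ be the matrix with every entry equal to 1, and let $V$ be the space of matrices which are zero in the first row and column. For $v\in V$ we expand
$$P(U+v)=\sum_k P_k(v),\qquad Q(U+v)=\sum_k Q_k(v),$$
with $P_k$ and $Q_k$ homogeneous of degree $k$. We define
$$\eqalign{
d(f)&=\deg P=\deg Q,\cr
e(f)&=\sum_{i,j}e_{i,j}(f),\quad\hbox{where }\ e_{i,j}(f)=\max\bigl(\deg_{x_{i,j}}P,\ \deg_{x_{i,j}}Q\bigr),\cr
m(f)&=\min\{k:(P_k,Q_k)\ne(0,0)\}.\cr}$$
The next Proposition shows in particular that $m(f)$ is well defined. We write simply $d$, $e$, $e_{i,j}$, $m$ when the argument is $f$.

\proclaim Proposition 1.1. There are integers $a_i$, $b_j$ with $\sum a_i=\sum b_j=d$ such that the substitution $x\mapsto AxB$ multiplies both $P$ and $Q$ by $A^aB^b:=\prod_i A_{i,i}^{a_i}\prod_j B_{j,j}^{b_j}$. Further,
$$\max\{k:(P_k,Q_k)\ne(0,0)\}=d-a_1-b_1+e_{1,1}.\eqno(1.2)$$

\noindent{\it Proof.} The fraction $P(AxB)/Q(AxB)$ also represents $f$ in lowest terms, so the substitution multiplies $P$ and $Q$ by the same constant. It multiplies a monomial $\prod x_{i,j}^{\alpha_{i,j}}$ by $A^aB^b$, where $a$ and $b$ are the row and column sums of $(\alpha_{i,j})$. Hence these sums are the same for all monomials of $P$ and $Q$, which proves the first statement.

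Such a monomial is determined by its exponents $\alpha_{i,j}$ with $i,j\ge2$, and these add up to $d-a_1-b_1+\alpha_{1,1}$. So no cancellation occurs when we set the first row and column of $x$ equal to 1. Thus $P(U+v)$ is a nonzero polynomial of degree $d-a_1-b_1+\deg_{x_{1,1}}P$, and likewise for $Q$. \qed

\sect{\S2. Composition with $J$}

\proclaim Proposition 2.1. If $f$ is invariant, then
$$d(f\circ J)=e-d,\qquad e(f\circ J)=e,\qquad m(f\circ J)=m.$$

\noindent{\it Proof.} Put $M=\prod x_{i,j}^{e_{i,j}}$. Then $M\cdot(P\circ J)$ and $M\cdot(Q\circ J)$ are polynomials of degree $e-d$, and no variable $x_{i,j}$ divides both. They have no other common irreducible factor, because $J$ induces an automorphism of the ring ${\bf C}[x_{i,j}^{\pm1}]$, in which $P$ and $Q$ are coprime. So they represent $f\circ J$ in lowest terms, and
$$e(f)=d(f)+d(f\circ J).$$
Since $J$ is an involution, the right side is unchanged when $f$ is replaced by $f\circ J$. This gives the first two formulas.

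The number $m$ is the smaller of the orders of vanishing at $U$ of the restrictions of $P$ and $Q$ to $U+V$. Near $U$, the map $J$ restricts to a local biholomorphism of $U+V$ fixing $U$, and $M(U)=1$. This gives the third formula. \qed

\sect{\S3. Composition with $I$}

We write a generic matrix in block form, with $y$ of size $(q-1)\times(q-1)$:
$$x=\pmatrix{x_{1,1}&\xi\cr \eta&y},\qquad s=x_{1,1}-\xi y^{-1}\eta={\det x\over\det y}.$$
The block inversion formula is
$$x^{-1}={1\over s}\pmatrix{1\cr -y^{-1}\eta}\pmatrix{1&-\xi y^{-1}}+\pmatrix{0&0\cr 0&y^{-1}}.$$
Let $A$ and $B$ be the diagonal matrices with diagonals $(1,-\xi y^{-1})$ and $(1,-y^{-1}\eta)$. Transposing the formula, we obtain
$$I(x)=s^{-1}A\,(U+sv)\,B,\qquad v=A^{-1}\pmatrix{0&0\cr 0&(y^{-1})^t}B^{-1}\in V.\eqno(3.1)$$
The entries of $A$, $B$ and $v$ lie in the field $F={\bf C}(\xi,\eta,y)$, which does not involve $x_{1,1}$, and $F[s]=F[x_{1,1}]$. The values of $v$ are dense in $V$, since for each invertible $y$ we may choose $\xi$ and $\eta$ so that $A$ and $B$ are the identity. Thus a nonzero polynomial on $V$, evaluated at $v$, gives a nonzero element of $F$.

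\proclaim Proposition 3.1. If $f$ is invariant, then
$$d(f\circ I)=(q-1)d-qm,\eqno(3.2)$$
and $e(f\circ I)-q\,m(f\circ I)=e-qm$.

\noindent{\it Proof.} Put $\hat P=(\det x)^{d-m}(P\circ I)$ and $\hat Q=(\det x)^{d-m}(Q\circ I)$. By (3.1) and Proposition 1.1,
$$(\hat P,\hat Q)=A^aB^b(\det y)^{d-m}\sum_{k\ge m}\bigl(P_k(v),Q_k(v)\bigr)\,s^{k-m}.\eqno(3.3)$$
By definition, the denominators of $\hat P$ and $\hat Q$ are powers of the irreducible polynomial $\det x$. By (3.3), they do not involve $x_{1,1}$. Hence $\hat P$ and $\hat Q$ are polynomials. The term $k=m$ in (3.3) is nonzero, so $\det x=s\det y$ does not divide both. They have no other common irreducible factor, because $I$ induces an automorphism of the ring ${\bf C}[x_{i,j},1/\det x]$, in which $P$ and $Q$ are coprime. So $f\circ I=\hat P/\hat Q$ is in lowest terms. Its degree is $q(d-m)-d$, which is (3.2).

The degree of (3.3) in $x_{1,1}$ is its degree in $s$, which we read off from (1.2). This gives the case $i=j=1$ of
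$$e_{i,j}(f\circ I)=e_{i,j}+d-m-a_i-b_j.\eqno(3.4)$$
Permutations of rows and of columns commute with $I$ and preserve degrees, so by (3.2) they preserve $m$. Hence (3.4) holds for all $i$ and $j$. Summing it and using (3.2), we find
$$e(f\circ I)-e=q^2(d-m)-2qd=q\bigl(d(f\circ I)-d\bigr).$$
On the other hand, (3.2) applied to $f$ and to $f\circ I$ says that
$$qm=(q-1)d-d(f\circ I),\qquad q\,m(f\circ I)=(q-1)\,d(f\circ I)-d.$$
So $q\,m(f\circ I)-qm$ also equals $q\bigl(d(f\circ I)-d\bigr)$, and the second assertion follows. \qed

\sect{\S4. The recurrence for the degrees}

Set $c(f)=e(f)-q\,m(f)$. By Propositions 2.1 and 3.1, $c(f\circ I)=c(f\circ J)=c(f)$, and adding the formulas for $d(f\circ I)$ and $d(f\circ J)$ gives (0.1). Now compose with $I$ and $J$ alternately:
$$f_{2n}=f\circ K^n,\qquad f_{2n+1}=f\circ K^n\circ I,\qquad n\ge0.$$

\proclaim Proposition 4.1. If $f$ is invariant, then the degrees $d_n=d(f_n)$ satisfy
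$$d_{n+1}+d_{n-1}=(q-2)\,d_n+c(f),\qquad n\ge1.\eqno(4.1)$$

\noindent{\it Proof.} The functions $f_{n+1}$ and $f_{n-1}$ are $f_n\circ I$ and $f_n\circ J$ in some order, and $c(f_n)=c(f)$. Apply (0.1) to $f_n$. \qed

\noindent{\it Proof of the Theorem.} Choose $\mu$ with $\mu+\mu^{-1}=q-2$ and $|\mu|\ge1$. Then $\mu^2+\mu^{-2}=q^2-4q+2$, so $\rho=|\mu|^2$. It suffices to show that, for some constant $C$ and all $n\ge1$,
$$\rho^n\le\deg(K^n)\le Cn^3\rho^n.$$

We begin with the upper bound. For any invariant $f$, the differences $d_{n+1}-d_n$ satisfy the homogeneous form of (4.1), whose characteristic roots are $\mu$ and $\mu^{-1}$. So they are $O(n|\mu|^n)$, and $d(f\circ K^n)=d_{2n}=O(n^2\rho^n)$. By (1.1), the functions $g_{i,j}(x)=K(x)_{i,j}/x_{i,j}$ are invariant, and they give the telescoping product
$$K^n(x)_{i,j}=x_{i,j}\prod_{k=0}^{n-1}g_{i,j}\bigl(K^k(x)\bigr).$$
Multiplying by the product of the denominators of all the $g_{i,j}\circ K^k$, we represent $K^n$ by homogeneous polynomials. Therefore
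$$\deg(K^n)\le1+\sum_{i,j}\sum_{k=0}^{n-1}d(g_{i,j}\circ K^k)=O(n^3\rho^n).$$

The lower bound is trivial for $q=3$ and $q=4$, where $\rho=1$. For $q\ge5$, $\mu$ is real and $1<\mu<q-2$. Take the invariant function
$$f={x_{1,1}\,x_{2,2}\over x_{1,2}\,x_{2,1}},$$
for which $d=2$, $e=4$, $m=0$, and thus $c(f)=4$. By (3.2), $d_1=2(q-1)>\mu d_0$. We rewrite (4.1) as
$$d_{n+1}-\mu d_n=\mu^{-1}(d_n-\mu d_{n-1})+4,$$
and see by induction that $d_{n+1}>\mu d_n$ for all $n$. Hence $d(f\circ K^n)=d_{2n}\ge2\rho^n$. Substituting into $f$ the homogeneous polynomials which represent $K^n$ gives $d(f\circ K^n)\le2\deg(K^n)$. Thus $\deg(K^n)\ge\rho^n$. \qed

\sect{References}

{\parindent=40pt
\item{[ASW]} J. Alonso, Yu.B. Suris and K. Wei, Dynamical degrees of birational maps from indices of polynomials with respect to blow-ups I. General theory and 2D examples. arXiv:2303.15864

\item{[AMV]} J.-C. Angl\`es d'Auriac, J.-M. Maillard and C.M. Viallet, On the complexity of some birational transformations, J. Phys.\ A 39 (2006), 3641--3654.

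\item{[BK]} E. Bedford and K. Kim, On the degree growth of birational mappings in higher dimension, J. Geom.\ Anal.\ 14 (2004), 567--596.

\item{[BT]} E. Bedford and T.T. Truong, Degree complexity of birational maps related to matrix inversion, Comm.\ Math.\ Phys.\ 298 (2010), 357--368. Formula numbers refer to arXiv:0907.3319.

\item{[BV]} M.P. Bellon and C.M. Viallet, Algebraic entropy, Comm.\ Math.\ Phys.\ 204 (1999), 425--437. Section numbers refer to chao-dyn/9805006.

\item{[DN]} T.-C. Dinh and V.-A. Nguy\^en, Comparison of dynamical degrees for semi-conjugate meromorphic maps, Comment.\ Math.\ Helv.\ 86 (2011), 817--840.

\item{[H]} R.G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc.\ R. Soc.\ A 473 (2017), 20160831.

\item{[Ko]} I.G. Korepanov, Exact solution for a matrix dynamical system with usual and Hadamard inverses. nlin/0303007

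\item{[T]} T.T. Truong, Degree complexity of birational maps related to matrix inversion: symmetric case, Math.\ Z. 270 (2012), 725--738. arXiv:1005.4520
\par}

\bye
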